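\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\HU}{\mathcal H_U}

\begin{document}
\begin{center}
\textbf{Hawking radiation of Lifshitz fermions from gravitational collapse in Horava-Lifshitz gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} We prove the Hawking effect for fermions with Lifshitz dispersion of any order $z\ge2$, in any dimension, on a class of black holes that form with a universal horizon. For every value of the Lorentz violating scale $\Lambda$, the collapse leaves the modes that come from the universal horizon in the vacuum of the preferred frame. The emitted modes approach the Fermi-Dirac state at the temperature of the Killing horizon when the time and $\Lambda$ tend to infinity, with no relation between the two. No WKB approximation is made and no state is postulated at a horizon. The result applies to exact (3+1)- and (4+1)-dimensional black holes of the $z=4$ Horava-Lifshitz gravity with a radial shift. Their temperatures contain the known tunnelling temperatures as a limit and are in general not fixed by the mass.

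\bigskip
\textbf{1. Introduction}

Horava-Lifshitz gravity [1] gives up local Lorentz invariance in exchange for power counting renormalizability. Spacetime carries a preferred foliation, and at short distances the frequency grows as the $z$-th power of the momentum. Black holes of the $z=4$ theory were found by Cai, Liu and Sun [2]. Chen, Yang and Zu [3] applied the fermion tunnelling method [4] to them and obtained the temperature $\kappa/2\pi$, where $\kappa$ is the surface gravity. Their fermion obeys the relativistic Dirac equation. A fermion that shares the Lifshitz scaling of the theory has no maximal speed and is not trapped by the Killing horizon. Neither that calculation nor Hawking's derivation [5] applies to it.

Dispersive fields radiate almost thermally on stationary backgrounds if their high momentum modes are assumed to be in the ground state [6, 7]. Whether a collapse supplies this state for all times is a separate question, and in several models the radiation dies off [8]. In Horava gravity these modes come from the universal horizon, which traps signals of any speed [9], and the literature disagrees about their state. Tunnelling gives thermal emission from the universal horizon [10]. Michel and Parentani [11] matched the WKB modes of a two-dimensional $z=2$ scalar across a thin shell. They found the adiabatic vacuum, and hence the temperature of the Killing horizon. Ref. [12] found the temperature of the universal horizon and attributed the difference to the choice of vacuum. Ref. [13] argued that thermal emission from the universal horizon mimics the Killing temperature at low energy. These works rest on WKB or ray approximations. The rigorous treatments of collapse that we know of [14, 15] concern Lorentz invariant fields.

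Here we derive the state from the full evolution equation of a Lifshitz fermion. Theorem 1 shows that a regular collapse selects the vacuum proposed in [11], with an error bound uniform in time and in $\Lambda$. Theorem 2 deduces the Fermi-Dirac law at $T=\kappa/2\pi$. Because of the uniformity it holds at all late times, far beyond the time $\kappa^{-1}\ln(\Lambda/\kappa)$ at which the relativistic derivation loses its validity. The proof adapts the redshift estimates of relativistic wave equations [16], inequalities of Lasota-Yorke type [17], the commutator proof of the adiabatic theorem [18] and the horizon scaling argument of [14].

Sect. 2 defines the collapse and the fermion. Sects. 3 and 4 prove the two theorems. Sects. 5 and 6 apply them to (3+1)- and (4+1)-dimensional black holes of the $z=4$ theory, and Sect. 7 discusses their scope.

\bigskip
\textbf{2. Lifshitz fermions on black holes formed by collapse}

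With the speed of light set to one, the final black hole is
\begin{equation}
ds^2=-N^2dt^2+(d\rho+Vdt)^2+r^2d\Omega^2,\qquad dr=Nd\rho . \tag{1}
\end{equation}
The leaves $t=\text{const}$ are the preferred ones, and $d\Omega^2$ is the metric of a compact spin manifold of dimension $d-1$. A prime denotes $d/d\rho$. We fix an integer $z\ge2$, put $\nu=V\,dN/dr$, and assume the following.

(A1) $N$ and $V\ge0$ are smooth functions of $r\in[r_U,\infty)$, with $r_U>0$. The lapse has a simple zero at $r_U$ and is positive beyond it. Also $V(r_U)>0$, and $N-V$ has exactly one zero $r_H$.

(A2) $\nu\ge0$ and $\nu-zV'\ge0$, with strict inequalities on $[r_U,r_H]$.

(A3) At large $r$, either $V=0$ and $N=r/\ell+O(1)$ (AdS case), or $N\to1$ and $V\to0$ with all derivatives bounded (flat case).

The universal horizon $r_U$ lies at $\rho=-\infty$, and $r_H$ is the Killing horizon. By (A2) the constants
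\begin{equation}
\kappa=(N'-V')\big|_{r_H}=\frac12\frac{d(N^2-V^2)}{dr}\Big|_{r_H},\qquad \kappa_U=\nu(r_U) \tag{2}
\end{equation}
are positive. Condition (A2) holds whenever $dN/dr>0$ and $V'\le0$. An example is $N=1-r_U/r$, $V=r_U/r$, the black hole used in [11-13].

A \emph{collapse} is a smooth metric $-N^2dt^2+g_t$, $t\ge0$, whose leaf $\Sigma$ is a spin manifold made of a compact core and an end $X\ge X_0$. On the end it equals (1) in comoving coordinates, defined by $\partial_t\rho(t,X)=-V$ and $\rho(0,X)=X$. We take $V>0$ for $\rho\le X_0+2$, so that the collar $X_0\le X\le X_0+2$ falls in. On the core and the collar, $e^{\kappa_Ut}N$ and $g_t$ must extend smoothly and without degenerating to $\tau=0$, where $\tau=-e^{-\kappa_Ut}$. This says that the universal horizon forms as a regular leaf. The core is otherwise arbitrary. We require one of two conditions:

(S) the collapse is spherically symmetric, with $\Sigma=\mathbb R^d$;

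(G) $N/r^z$ is nondecreasing in (1) wherever $V\ne0$. The core then needs no symmetry.

Let $\D$ be the self-adjoint Dirac operator of a leaf and $\gamma$ the Dirac matrix with $\gamma^2=1$ and $\gamma\D=-\D\gamma$. Spinors are treated as half-densities and are transported along the normal. The Lifshitz fermion obeys
\begin{equation}
i\partial_tu=K(t)u,\quad K=N^{1/2}FN^{1/2},\quad
F=\D+m\gamma+\sum_{j=2}^za_j\Lambda^{1-j}\gamma^{j+1}\D^j, \tag{3}
\end{equation}
with $m\ge0$, $a_j\ge0$ and $a_z>0$. In a fixed unit of length we let $1\le\Lambda\le\infty$. The value $\Lambda=\infty$ gives the Dirac equation. Odd and even terms of $F$ anticommute, so $F^2\ge m^2$ and
\begin{equation}
(F-m\gamma)^2=\sum_{j=1}^zb_j\Lambda^{2-2j}\D^{2j},\qquad b_j\ge0,\quad b_1=1,\quad b_z=a_z^2 . \tag{4}
\end{equation}

On (1) each partial wave is a two-component radial problem, with $\D=\sigma_3p+\sigma_1\lambda/r$, $\gamma=\sigma_2$, $p=-i\partial_\rho$ and $\lambda$ an angular eigenvalue. A \emph{sector} is the sum of the finitely many partial waves with $|\lambda|$ below some bound.

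In the AdS case we assume $m\ell\ge1/2$. At infinity we impose in each partial wave any time independent self-adjoint boundary condition, which may depend on $\Lambda$. Such conditions exist because the radial operator is real in a suitable basis. None is needed at $\rho=-\infty$ or at a flat end, where the elliptic estimate (8) below allows one to cut off. The same estimate shows that the self-adjoint operators $K(t)$ have a common domain. They are smooth in $t$ on it, so (3) has a unitary propagator $U(t,t')$ that preserves this domain [19].

On the stationary black hole the same construction gives, in the coordinates (1), a unitary group $e^{-itH}$ with
\begin{equation}
H=K-\tfrac12(Vp+pV). \tag{5}
\end{equation}
Here $H$ is the Killing frequency and $K$ is the frequency in the preferred frame. We write $\jp K=(1+K^2)^{1/2}$. A dot always means $\partial_t$ in comoving coordinates.

Fix a smooth function $0\le\chi\le1$ on $\Sigma$ that vanishes near the core and equals one for $X\ge X_0+1$. A wave packet $\psi$ on the stationary leaf defines a packet $J_t\psi$ on $\Sigma$, by pulling back with $\rho(t,X)$ and multiplying by $\chi$. If $\psi$ has compact support, the cutoff has no effect at large $t$. The occupation number of the packet is
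\begin{equation}
n_t(\psi)=\jp{U(0,t)J_t\psi,\ \Gamma\,U(0,t)J_t\psi}, \tag{6}
\end{equation}
where $0\le\Gamma\le1$ is the two-point function at $t=0$ and the Dirac sea counts as occupied. We assume only that the initial state approaches the vacuum at high frequency:
\begin{equation}
|\jp{u,(\Gamma-1_{K(0)<0})u}|\le C\|u\|\,\|\jp{K(0)}^{-1/2}u\| . \tag{7}
\end{equation}
The ground state and the thermal states of $K(0)$ satisfy (7). Here and below, constants may depend on the geometry, the couplings and a chosen sector, but never on $t$ or $\Lambda$.

\bigskip
\textbf{3. Late-time state of the fermions at the universal horizon}

Traced back from time $t$, an emitted packet gains frequency exponentially for a time proportional to $t$. At still earlier times it may cross the core and travel outwards again, but it can lose frequency only at a subexponential rate. The evolution therefore stays adiabatic all the way to $t=0$. Three lemmas make this precise.

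Let $\mathcal R$ be the whole leaf in the flat case. In the AdS case let it be the part inside a radius beyond the support of $V$.

\medskip
\textbf{Lemma 1.} \emph{For $u$ in the domain of $K$, both in the collapse and on (1):}

(a) $\|\dot Ku\|+\|\ddot Ku\|\le C\|\jp Ku\|$.

(b) \emph{If $h$ has bounded derivatives and $dh$ is supported in the part of $\mathcal R$ where $N\le\epsilon$, then $\|[K,h]u\|\le C\epsilon^{1/z}\|\jp Ku\|$.}

(c) \emph{There is $t_0$ such that ${\rm Re}\jp{Ku,\dot Ku}\le\eta\|Ku\|^2+C_\eta\|u\|^2$ for $t\ge t_0$ and every $\eta>0$.}

\emph{On (1), for $u$ also in the domain of $H$ and some $c>0$:}

(d) ${\rm Re}\jp{Ku,\dot Ku}\le-c\|Ku\|^2+C(\|Hu\|^2+\|u\|^2)$.

\emph{In (c) and (d), $u$ lies in a sector, except that (c) holds for all $u$ in a collapse of type (G).}

\emph{Proof.} On $\mathcal R$ the leaves have uniformly bounded geometry and $N$ is bounded. So are all space and time derivatives of $\ln N$ and of the metric. Hence $N$ is comparable to a constant on each unit ball, even where it is exponentially small. By (4), $\Lambda^{1-j}\|\D^jv\|\le C(\|Fv\|+\|v\|)$ for $1\le j\le z$. The interior elliptic estimates for $\D^j$ and interpolation, summed over unit balls, give for $0\le i<j\le z$
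\begin{equation}
\begin{split}
\Lambda^{1-j}\|N\nabla^ju\|_{\mathcal R}&\le C\|\jp Ku\|,\\
\Lambda^{1-j}\|N\nabla^iu\|_{\mathcal R}&\le\eta\|Ku\|+C_\eta\|u\| .
\end{split}\tag{8}
\end{equation}
The commutators that arise in localizing are of the second type and are absorbed.

The operators $\dot K$ and $\ddot K$ are sums of the terms in (8) with bounded coefficients supported in $\mathcal R$. This proves (a). The commutator $[K,h]$ contains only terms with $i<j$. On a ball where $N\le C\epsilon$, interpolation between orders $0$ and $j$ gains the factor $(\epsilon\Lambda^{1-j})^{1-i/j}$. Since $1-i/j\ge1/z$, this proves (b).

Call a quadratic form \emph{harmless} if it is at most $\eta\|Ku\|^2+C_\eta\|u\|^2$ for every $\eta>0$. By (4), $K^2$ equals $\sum_jb_j\Lambda^{2-2j}N\D^{2j}N$ plus terms $\Lambda^{2-i-j}N^2A$, where $1\le i,j\le z$ and $A$ has order less than $i+j$. Integration by parts and (8) show that the time derivatives of these extra terms are harmless.

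For the main terms we use G\aa rding's inequality. It states that a symmetric operator $A$ of order $2j$, with bounded smooth coefficients and nonpositive principal symbol, obeys $\jp{v,Av}\le\eta\|v\|_{H^j}^2+C_\eta\|v\|^2$. We apply it to each $j$ separately with $v=Nu$, so its constants do not involve $\Lambda$. It follows that $2{\rm Re}\jp{Ku,\dot Ku}$, the form of $\partial_t(K^2)$, is harmless if all the symbols $\partial_t(N^2|\xi|^{2j})$ are nonpositive.

On the core and the collar, $\partial_t\ln(N^2|\xi|^{2j})\to-2\kappa_U$ uniformly. On (1), for a covector at angle $\vartheta$ to the radial direction,
\begin{equation}
\partial_t\ln(N^2|\xi|^{2j})=-2(\nu-jV')\cos^2\vartheta-2\Big(\nu-\frac{jVN}{r}\Big)\sin^2\vartheta . \tag{9}
\end{equation}
The first term is nonpositive by (A2), and the second is nonpositive under (G). In a sector, the operators on the end are ordinary differential operators whose angular terms are of lower order, so only $\vartheta=0$ occurs. A partition of unity across the collar now gives (c).

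For (d), choose $r_H<r_1<r_2$ with (A2) strict on $[r_U,r_2]$, and let $h$ rise from $0$ at $r_1$ to $1$ at $r_2$. For small $c$, the symbols remain nonpositive when $4cK(1-h^2)K$ is added to $\partial_t(K^2)$. Thus
\begin{equation}
2{\rm Re}\jp{Ku,\dot Ku}+4c\|Ku\|^2-4c\|hKu\|^2\quad\text{is harmless}. \tag{10}
\end{equation}
On the support of $h$ we have $V/N\le v_0<1$. Since $b_1=1$ and $b_j\ge0$, the same argument shows that $\|hVpu\|^2-v_0^2\|hKu\|^2$ is harmless. (In the AdS case, first cut the negative term off beyond the support of $V$.) Then (5) gives
\[
(1-v_0)\|hKu\|\le\|Hu\|+\eta\|Ku\|+C_\eta\|u\| .
\]
Inserting this in (10) with small $\eta$ proves (d). $\square$

\medskip
Along a solution, $\frac{d}{dt}\|Ku\|^2=2{\rm Re}\jp{Ku,\dot Ku}$ and $\|u\|$ is constant. So (a) and (c) give
\begin{equation}
\|\jp{K(t)}U(t,t')\jp{K(t')}^{-1}\|\le
\begin{cases}e^{C|t-t'|}&\text{for all }t,t',\\ C_\eta e^{\eta(t-t')}&\text{for }t\ge t',\ \eta>0,\end{cases} \tag{11}
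\end{equation}
and the same for $e^{-itH}$. The second bound carries the restriction to a sector stated in Lemma 1. From now on the stationary operators act in a fixed sector.

The next lemma shows that a packet with $|K|\gg1+|H|$ is blueshifted forever into the past, except for a part whose total norm is small.

\medskip
\textbf{Lemma 2.} \emph{There are constants $M\ge1$, $0<q<1$ and a norm $\delta(\psi)\le\|\psi\|$ with}
\begin{equation}
C^{-1}\|\jp K^{-1}\psi\|\le\delta(\psi)\le\|\jp K^{-1}(H-iM)\psi\|,\qquad
\delta(e^{isH}\psi)\le C\delta(\psi) \tag{12}
\end{equation}
\emph{for $s\ge0$. The bound containing $H$ is for $\psi$ in its domain. For each $\psi$ there are $\psi_0=\psi,\psi_1,\psi_2,\dots$ with $\|\psi_l\|\le\|\psi\|$ and}
\begin{equation}
\delta(\psi_l)\le q^l\delta(\psi),\qquad\|\psi_{l+1}-e^{iH}\psi_l\|\le Cq^l\delta(\psi). \tag{13}
\end{equation}

\emph{Proof.} We have $(H+iM)^{-1}=-i\int_0^\infty e^{-Ms}e^{isH}ds$. By (11), for large $M$ this operator is bounded on the domain of $K$. The closed form
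\[
\|Bw\|^2=\|w\|^2+\|K(H+iM)^{-1}w\|^2
\]
therefore defines a self-adjoint $B\ge1$ with $\|Bw\|\le C\|\jp Kw\|$. Put $\delta(\psi)=\|B^{-1}\psi\|=\sup_w|\jp{w,\psi}|/\|Bw\|$. The first bound in (12) follows by duality. For the second, put $u=(H+iM)^{-1}w$ and note that $\jp{w,\psi}=\jp{u,(H-iM)\psi}$ and $\|\jp Ku\|\le\|Bw\|$.

Since $\|Hu\|^2+\|u\|^2\le\|w\|^2$, Lemma 1(d) applied to $e^{-isH}u$ integrates to
\[
\|Be^{-isH}w\|\le e^{-cs}\|Bw\|+C_1\|w\|,\qquad s\ge0 .
\]
By duality this gives the last bound in (12). Choose $L$ with $q=e^{-c}+C_1/L<1$, and let $\Pi=1_{B\ge L}$. Then $\|Be^{-iH}\Pi w\|\le q\|Bw\|$, so $\delta(\Pi e^{iH}\psi)\le q\delta(\psi)$. Define $\psi_{l+1}=\Pi e^{iH}\psi_l$. The part removed by $\Pi$ has norm at most $L\delta(e^{iH}\psi_l)\le Cq^l\delta(\psi)$. $\square$

\medskip
In place of $1_{K<0}$ it is convenient to use
\begin{equation}
\theta(K)=\frac12-\frac1\pi\arctan K=\frac12-\frac1{2\pi}\int_{|\omega|\ge1}G\,d\omega,\qquad G=(K-i\omega)^{-1}, \tag{14}
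\end{equation}
with the integral taken symmetrically. The two differ by at most $C\jp K^{-1}$, so (7) also holds with $\theta$.

\medskip
\textbf{Lemma 3.} \emph{A solution $u(t)$ of norm at most one, in the collapse or on (1), obeys}
\[
\Big|\big[\jp{u,\theta(K)u}\big]_{t_1}^{t_2}\Big|\le C(1+t_2-t_1)\sup_{[t_1,t_2]}\|\jp K^{-1}u\|^{1/2}.
\]

\emph{Proof.} All integrals run over $|\omega|\ge1$. Put $Y=-\frac{i}{2\pi}\int G\dot KG^2d\omega$. As forms on the domain of $K$,
\[
\partial_t\theta(K)=\frac1{2\pi}\int G\dot KG\,d\omega,\qquad [K,G\dot KG^2]=\dot KG^2-G\dot KG ,
\]
and $\int G^2d\omega=-2\jp K^{-2}$. Therefore
\[
\frac d{dt}\jp{u,(\theta(K)+Y)u}=\jp{u,(\dot Y-\pi^{-1}\dot K\jp K^{-2})u}.
\]
By Lemma 1(a), $G\dot K$ and $G\ddot K$ are uniformly bounded. Also $\dot G=-G\dot KG$, $\|G\|\le|\omega|^{-1}$ and $\|G\jp K^{1/2}\|\le|\omega|^{-1/2}$. The integrands of $Y\jp K^{1/2}$ and $\dot Y\jp K^{1/2}$ are thus $O(|\omega|^{-3/2})$. So the right side above and $\jp{u,Yu}$ are both bounded by $C\|\jp K^{-1/2}u\|\le C\|\jp K^{-1}u\|^{1/2}$. Integrate in $t$, and extend to all solutions by density. $\square$

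\medskip
We next compare the collapse with the stationary black hole. Their Hamiltonians agree on the support of $\chi$, and $N\le Ce^{-\kappa_Ut}$ on the collar. By Lemma 1(b), $\|(K(t)J_t-J_tK)\phi\|\le Ce^{-\kappa_Ut/z}\|\jp K\phi\|$, and $J_t^*$ is bounded from the domain of $K(t)$ to that of $K$. Duhamel's formula with (11), the representation (14), and duality give respectively, for $0\le s\le t$,
\begin{align}
\|U(t-s,t)J_t\phi-J_{t-s}e^{isH}\phi\|&\le Ce^{Cs-\kappa_Ut/z}\|\jp K\phi\|, \tag{15}\\
\|\theta(K(t))J_t\phi-J_t\theta(K)\phi\|&\le Ce^{-\kappa_Ut/z}\|\jp K\phi\|, \tag{16}\\
\|\jp{K(t)}^{-1}J_t\phi\|&\le C\|\jp K^{-1}\phi\|. \tag{17}
\end{align}

The disputed modes of [10-13] are those whose preferred frequency diverges in the past. They form the closed subspace
\[
\HU=\{\psi:\ \jp K^{-1}e^{isH}\psi\to0\ \text{as}\ s\to+\infty\},
\]
which is invariant under $e^{isH}$ for all real $s$.

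\medskip
\textbf{Theorem 1.} (i) \emph{Let $\psi$ be a smooth, compactly supported unit vector in a sector, and let $t$ be so large that $\|J_t\psi\|=1$. With $C$ and $a>0$ independent of $t$, $\Lambda$ and $\psi$,}
\begin{equation}
|n_t(\psi)-\jp{\psi,\theta(K)\psi}|^2\le C\big(\delta(\psi)+e^{-at}\|\jp K\psi\|\big). \tag{18}
\end{equation}
(ii) \emph{For every $\Lambda$ and every $\psi\in\HU$, the following limits exist and agree:}
\begin{equation}
\lim_{t\to\infty}n_t(\psi)=\lim_{s\to\infty}\|1_{K<0}\,e^{isH}\psi\|^2 . \tag{19}
\end{equation}
(iii) \emph{In the AdS case, $\HU$ contains every vector orthogonal to the eigenvectors of $H$.}

\emph{Proof.} (i) Put $l=\lfloor\alpha t\rfloor$, $t_1=t-l$ and $\phi=e^{ilH}\psi$. For small $\alpha>0$ there is $a>0$ such that (15), applied to $\psi$ with $s=l$, and (16), applied to $\phi$ at time $t_1$, have right sides at most $C\epsilon$, where $\epsilon=e^{-at}\|\jp K\psi\|$. We may assume $\epsilon\le1$. Write $\delta=\delta(\psi)$, and let $\approx$ denote equality up to $C(\delta+\epsilon)^{1/2}$.

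By (12), (13) and Lemma 3, the step from $\psi_i$ to $\psi_{i+1}$ changes the mean of $\theta(K)$ by at most $C(q^i\delta)^{1/2}$. These errors are summable, and (13) gives $\|\phi-\psi_l\|\le C\delta$. Hence
\[
\jp{\psi,\theta(K)\psi}\approx\jp{\psi_l,\theta(K)\psi_l}\approx\jp{\phi,\theta(K)\phi}.
\]
By (15), $\|(1-J_{t_1}^*J_{t_1})\phi\|^2\le1-\|J_{t_1}\phi\|^2\le C\epsilon$. Put $v(t')=U(t',t_1)J_{t_1}\psi_l$. Then (16) and (15) give
\[
\jp{\phi,\theta(K)\phi}\approx\jp{v(t_1),\theta(K(t_1))v(t_1)},\qquad n_t(\psi)\approx\jp{v(0),\Gamma v(0)} .
\]
The adjoint of the second bound in (11), together with (17), (12) and (13), yields
\[
\|\jp{K(t')}^{-1}v(t')\|\le C_\eta e^{\eta t}q^l\delta,\qquad0\le t'\le t_1 .
\]
For $\eta=\alpha|\ln q|/2$ this is at most $Ce^{-\eta t}\delta$. By Lemma 3 and (7), the two means in $v$ differ by at most $C(1+t)e^{-\eta t/2}\delta^{1/2}\le C\delta^{1/2}$. This proves (18).

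(ii) By density we may take a unit vector in a sector. The domain of $H$ is dense in the invariant subspace $\HU$, so (12) gives $\delta(e^{isH}\psi)\to0$. For fixed $s$, (15), (18) and density imply
\[
\limsup_{t\to\infty}\big|n_t(\psi)-\|1_{K<0}e^{isH}\psi\|^2\big|\le C\delta(e^{isH}\psi)^{1/2}.
\]
Letting $s\to\infty$ proves (19).

(iii) Let $h_0$ be a smooth step, equal to one for $\rho<-L-1$ and zero for $\rho>-L$. Let $h_s$ be its transport by the infalling flow. Lemma 1(b) gives $\|[K,h_s]\jp K^{-1}\|\le\epsilon_Le^{-\kappa_Us/z}$, where $\epsilon_L\to0$ as $L\to\infty$. Duhamel's formula and (11) with $\eta<\kappa_U/z$ bound $(e^{-isH}h_0-h_se^{-isH})\jp K^{-1}$ by $C\epsilon_L$ for all $s\ge0$. Taking adjoints,
\[
\|\jp K^{-1}h_0e^{isH}\psi\|\le\|h_s\psi\|+C\epsilon_L\|\psi\|,
\]
and $h_s\psi\to0$.

The operator $(1-h_0)\jp K^{-1}$ is compact. Indeed, $F^2\ge m^2$ gives $m\|N^{1/2}u\|\le\|N^{-1/2}Ku\|$ for compactly supported $u$. In a sector the closure of such functions has finite codimension in the domain of $K$. Since $N\to\infty$, Rellich's theorem applies.

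The RAGE theorem [20] states that the time average of $\|Ae^{isH}\psi\|$ tends to zero if $A$ is compact and $\psi$ is orthogonal to all eigenvectors. Hence the time average of $\|\jp K^{-1}e^{isH}\psi\|$ tends to zero for all such $\psi$. When $\psi$ is also in the domain of $H$, apply this to $(H-iM)\psi$. By (12), $\delta(e^{isH}\psi)\to0$ along a sequence, and then for all $s\to\infty$. So $\psi\in\HU$, and density finishes the proof. $\square$

\medskip
The right side of (19) contains neither the core nor the initial state. A mode that leaves the universal horizon is empty if its preferred frequency is positive and filled if it is negative, whatever its Killing frequency. In the AdS case this determines the late-time two-point function on the whole continuous spectrum of $H$.

\bigskip
\textbf{4. Hawking radiation of the fermions at the Killing horizon}

We first evaluate (19) for $\Lambda=\infty$. In the coordinate $dy=d\rho/N$, with $y=0$ at $r_H$, and with $P=-i\partial_y$ and $b=V/N$,
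\begin{equation}
K=\sigma_3P+N\Big(\frac\lambda r\sigma_1+m\sigma_2\Big),\qquad H=K-\tfrac12(bP+Pb). \tag{20}
\end{equation}
The components $u_\pm$ move with velocities $\pm1-b$, and $1-b=\kappa y+O(y^2)$.

Both operators are essentially self-adjoint on $C_c^\infty$. At $\rho=-\infty$ and at a flat end this follows by cutting off and mollifying, because the speeds $d\rho/dt$ are bounded. At an AdS end the potential is $m\ell\sigma_2/|y-y_\infty|$ plus a bounded term, which is the limit point case for $m\ell\ge1/2$.

Let $\mathcal E$ be the space of $\psi\in\HU$, at $\Lambda=\infty$, for which the part of $\psi^s=e^{isH}\psi$ in $y<0$ tends to zero. These are the emitted modes, which trace back to the outer side of the horizon. The space $\mathcal E$ is closed and invariant under $e^{isH}$.

\medskip
\textbf{Lemma 4.} \emph{Let $\Lambda=\infty$. For $\psi\in\mathcal E$ in a sector,}
\[
\lim_{s\to\infty}\jp{\psi^s,\theta(K)\psi^s}=\jp{\psi,(1+e^{2\pi H/\kappa})^{-1}\psi}.
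\]
\emph{In the AdS case $\mathcal E$ contains every $\psi$ that vanishes for $r<r_H$.}

\emph{Proof.} Suppose first that $\psi$ is in the domain of $H$. Let $h$ be a smooth step that vanishes near $y\le0$ and equals one farther out. Since $b\le v_0<1$ on its support, (20) shows that $h^2\psi^s$ is bounded in the domain of $K$. Thus
\[
\|h\psi^s\|^2\le\|\jp Kh^2\psi^s\|\,\|\jp K^{-1}\psi^s\|\to0 .
\]
Also $\psi^s\to0$ weakly, and $\psi^s_-$ is bounded in the Sobolev space $H^1$ near $y=0$. So $\psi^s_-\to0$ by Rellich's theorem. Up to a vanishing error, $\psi^s$ therefore equals $(\varphi^s,0)$, where $\varphi^s=1_{y>0}\psi^s_+$ concentrates at $y=0$. By density this holds throughout $\mathcal E$.

Let $g\in C_c^\infty$ equal one near $y=0$. The operator $Kg-g\sigma_3P$ is a bounded multiplication with compact support. By (14), $\theta(K)g-g\theta(\sigma_3P)$ is compact, and so is $(\theta(P)-1_{P<0})g$. Hence
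\[
\jp{\psi^s,\theta(K)\psi^s}-\|1_{P<0}\varphi^s\|^2\to0 .
\]
Let $H_0=-i\kappa(y\partial_y+\frac12)$. Its eigenfunctions on $y>0$ have Fourier transforms
\[
\int_0^\infty y^{-1/2+i\omega/\kappa}e^{-iPy}dy=\Gamma\Big(\frac12+\frac{i\omega}\kappa\Big)(iP+0)^{-1/2-i\omega/\kappa},
\]
where $\Gamma$ is Euler's function. The squared moduli at $P>0$ and $P<0$ are in the ratio $e^{2\pi\omega/\kappa}$. Plancherel's theorem for the Mellin transform gives
\[
\|1_{P<0}\varphi^s\|^2=\jp{\varphi^s,(1+e^{2\pi H_0/\kappa})^{-1}\varphi^s}.
\]

It remains to replace $H_0$ by $H$. For nonreal $\zeta$, the vector $u=(H-\zeta)^{-1}\psi$ lies in $\mathcal E$, so $u^s$ concentrates in the same way. The first row of $(H-\zeta)u^s=\psi^s$ shows that $g(1-b)\partial_yu^s_+$ is bounded in $L^2$ and concentrates at $y=0$. Since $\kappa y/(1-b)\to1$ there, $(H_0-\zeta)gu^s_+-\varphi^s\to0$. Therefore
\[
\jp{\varphi^s,(H_0-\zeta)^{-1}\varphi^s}\to\jp{\psi,(H-\zeta)^{-1}\psi}.
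\]
The spectral measures have convergent Stieltjes transforms and total masses, so they converge weakly. This proves the formula.

For the last statement, both velocities are nonpositive at $y=0$, so a vector supported in $y\ge0$ stays there for $s\ge0$. By Theorem 1(iii) it is enough to show that $H$ has no eigenvector $u$. Its current $j=(1-b)|u_+|^2-(1+b)|u_-|^2$ would be constant on each side of $y=0$. For $y<0$ the current is negative definite and $\int dy/(1+b)=\infty$, so square integrability forces $u=0$ there. As $u_-$ is continuous, $u_-(0)=0$. For $y>0$, square integrability of $u_+$ then forces $j=0$, so $|u_+|\le Cy^{-1/2}|u_-|$ near the horizon. The equation for $u_-$ gives $|\partial_yu_-|\le Cy^{-1/2}|u_-|$, and $u=0$ by Gronwall's lemma. $\square$

\medskip
We now restore the dispersion and mark the dependence on $\Lambda$ by an index.

\medskip
\textbf{Theorem 2.} \emph{For every collapse of Sect. 2, all initial states obeying (7), and every $\psi\in\mathcal E$,}
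\begin{equation}
\lim_{t,\Lambda\to\infty}n^\Lambda_t(\psi)=\Big\langle\psi,\frac1{1+e^{H_\infty/T}}\,\psi\Big\rangle,\qquad T=\frac\kappa{2\pi}. \tag{21}
\end{equation}
\emph{The limit is a joint one, with no relation between $t$ and $\Lambda$. In the AdS case it holds for every packet supported outside the Killing horizon.}

\emph{Proof.} By density we may take a unit vector $\psi$ in a sector and in the domain of $H_\infty$. On $C_c^\infty$ we have $K_\Lambda\to K_\infty$ and $H_\Lambda\to H_\infty$. This space is a core for the limits, so the resolvents converge strongly, and with them all bounded continuous functions of these operators.

Fix $s$ and a unit vector $\phi\in C_c^\infty$ in the sector. The norm $\|\jp{K_\Lambda}\phi\|$ is bounded in $\Lambda$. By (11) and (15), $n^\Lambda_t(e^{-isH_\Lambda}\phi)-n^\Lambda_{t-s}(\phi)\to0$ as $t\to\infty$, uniformly in $\Lambda$. Then (18) and (12) give
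\begin{multline*}
\limsup_{t,\Lambda\to\infty}|n_t^\Lambda(\psi)-\jp{\phi,\theta(K_\infty)\phi}|\\
\le2\|\phi-\psi^s\|+C\|\jp{K_\infty}^{-1}(H_\infty-iM)\phi\|^{1/2},
\end{multline*}
where $\psi^s=e^{isH_\infty}\psi$ and $C$ does not depend on $s$ or $\phi$. Let $\phi\to\psi^s$ in the graph norm of $H_\infty$, and then let $s\to\infty$. The right side tends to zero because $(H_\infty-iM)\psi\in\mathcal E$. Lemma 4 gives (21). $\square$

\medskip
Positive frequencies in (21) describe thermal particles, and the holes at negative frequencies describe thermal antiparticles. Polarization gives the two-point function between any two packets in $\mathcal E$. For a gauge invariant Gaussian initial state, Wick's theorem then gives all their correlation functions.

\bigskip
\textbf{5. Hawking radiation of (3+1)-dimensional $z=4$ black holes with a shift}

The solutions used in [3] have $V=0$ and $N^2=f(r)$. Their leaves end at the horizon, where $N\simeq\kappa\rho$. For a Lifshitz fermion of fixed frequency the radial momentum there grows as $\rho^{-1/z}$. This is integrable for $z>1$, so the pole that produces the tunnelling factor is absent. We construct solutions of the same theory whose leaves cross the Killing horizon. The freedom to add a shift was found for $z=3$ by Capasso and Polychronakos [21].

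As in [2, 3], the kinetic term is $K_{ij}K^{ij}-(K^i_i)^2$, where $K_{ij}$ is the extrinsic curvature. Consider
\[
ds^2=-\tilde N^2N^2dt^2+\Big(\frac{dr}N+\tilde NVdt\Big)^2+r^2d\Omega_k^2,\qquad w=k-N^2,
\]
with transverse curvature $k=0,\pm1$. Up to a common sign, $K_{ij}$ has radial eigenvalue $\tilde N^{-1}\partial_r(\tilde NV)$ and transverse eigenvalue $V/r$. Modulo a total derivative this gives
\begin{equation}
\tilde Nr^{d-1}\big(K_{ij}K^{ij}-(K^i_i)^2+R\big)=(d-1)\tilde N\,\partial_r\big[r^{d-2}(w+V^2)\big]. \tag{22}
\end{equation}
The potential does not contain the shift. So the shift changes the reduced actions of [2] only by $w\to w+V^2$ in the term linear in $w$, which is the one that comes from $R$.

For $d=3$ and the coupling $\beta=-3/8$, Eq. (2.17) of [2] becomes, up to a constant factor, $\int dt\,dx\,\tilde N\partial_x\mathcal M$ with
\begin{equation}
\mathcal M=\frac1x\Big[\frac{\tilde\beta w^2}{x^2}+\tilde\mu(w+x^2)\Big]^2+2\tilde\mu^2xV^2 . \tag{23}
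\end{equation}
Here $x=\sqrt{-\Lambda_W}\,r$, and $\Lambda_W$, $\tilde\mu$, $\tilde\beta$ are the couplings of [2]. The equations for $\tilde N$, $N$ and $V$ are all solved by $\tilde N=1$ and $\mathcal M=c_0$, with $V(r)$ arbitrary. The transverse equation follows from invariance under radial diffeomorphisms. Thus $N^2=\Phi(r,V^2)$, where $\Phi$ is obtained from
\[
f=k+\frac{\tilde\mu x^2}{2\tilde\beta}\Big(1-\sqrt{1-\frac{4\tilde\beta}{\tilde\mu^2x^2}\big(\tilde\mu x^2-\sqrt{c_0x}\big)}\Big)
\]
by the replacement $c_0\to c_0-2\tilde\mu^2xV^2$.

We take $c_0>0$, $\tilde\mu>0$ and $4\tilde\beta<\tilde\mu$. We also assume that the largest zero $r_+$ of $f$ is simple and that the outer square root is positive for $r\ge r_+$. Then $\sqrt f=r/\ell+O(r^{-1/2})$ for some $\ell$. Let $\Phi_1$ and $\Phi_2$ be the two partial derivatives of $\Phi$. Differentiating $\mathcal M=c_0$ at $(r_+,0)$ gives $\Phi_1=4\pi T_0>0$ and $\Phi_2=Z$, with
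\begin{equation}
\begin{split}
T_0&=\frac{\sqrt{-\Lambda_W}}{8\pi x_+}\,\frac{3x_+^2-k-5\tilde\beta k^2/(\tilde\mu x_+^2)}{1+2\tilde\beta k/(\tilde\mu x_+^2)},\\
\frac1Z&=\Big(1+\frac k{x_+^2}+\frac{\tilde\beta k^2}{\tilde\mu x_+^4}\Big)\Big(1+\frac{2\tilde\beta k}{\tilde\mu x_+^2}\Big).
\end{split}\tag{24}
\end{equation}
Here $T_0$ is the temperature of [2, 3]. The two factors of $1/Z$ equal $\sqrt{c_0x_+}/(\tilde\mu x_+^2)$ and the outer square root in $f$, so $Z>0$.

Choose a smooth nonincreasing function $v(u)$ on $u\ge0$, with compact support and $dv/du<0$ at $u=0$. For small $\epsilon>0$ put $N=\epsilon u$ and $V=\epsilon v(u)$, and solve $N^2=\Phi(r,V^2)$ for $r$ near $r_+$. On the support of $v$,
\begin{equation}
r=r_++O(\epsilon^2),\qquad\frac{dr}{dN}=\frac{2\epsilon}{\Phi_1}\Big(u-\Phi_2\,v\frac{dv}{du}\Big)>0 . \tag{25}
\end{equation}
Outside this thin shell we continue with $V=0$ and $N^2=f$.

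The result is a smooth exact solution with a universal horizon at $u=0$ and one Killing horizon, at $u=v(u)$. In the shell $dN/dr>0$ and $V'\le0$, so (A1)-(A3) hold. Condition (G) holds too, because there $dN/dr$ is of order $1/\epsilon$ while $N=O(\epsilon)$. Theorems 1 and 2 therefore apply to any collapse to this black hole, with no symmetry of the core.

Let $S=-dV/dN$ at the Killing horizon. It can take any value $S\ge0$. From (2) and (25), the temperature in (21) is
\begin{equation}
T=\frac{\Phi_1}{4\pi}\,\frac{1+S}{1+\Phi_2S}\bigg|_{r_H}=T_0\,\frac{1+S}{1+ZS}+O(\epsilon^2). \tag{26}
\end{equation}
The tunnelling temperature is recovered for $S=0$ as $\epsilon\to0$, with this limit taken after (21). For $k=0$ we have $Z=1$, and it is recovered for every $S$. When $Z\ne1$, black holes with the same mass parameter $c_0$ and the same geometry outside the shell radiate at different temperatures.

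\bigskip
\textbf{6. Hawking radiation of (4+1)-dimensional $z=4$ black holes with a shift}

For $d=4$ and $\beta=-1/3$, Eq. (3.10) of [2] and (22) give a reduced action of the same form, with $\mathcal M=(w+x^2/3)^2+\frac23x^2V^2$. On the branch whose thermodynamics is studied in [2], the solutions are
\begin{equation}
N^2=k+\frac{x^2}3-\sqrt{c_0-\frac23x^2V^2},\qquad c_0>0,\quad x_+^2=3(\sqrt{c_0}-k)>0 . \tag{27}
\end{equation}
Now $\ell^2=-3/\Lambda_W$ and $Z=x_+^2/(x_+^2+3k)>0$. The construction (25) applies unchanged. By Theorem 2 the exterior approaches the Fermi-Dirac state at
\begin{equation}
T=\frac{\sqrt{-\Lambda_W}\,x_+}{6\pi}\,\frac{(1+S)(x_+^2+3k)}{(1+S)x_+^2+3k}+O(\epsilon^2). \tag{28}
\end{equation}
The first factor is the temperature obtained in [3]. The second equals one exactly when $S=0$ or $k=0$.

\bigskip
\textbf{7. Discussion and Conclusion}

We have derived Hawking radiation for fermions that have the Lifshitz scaling of Horava gravity. The state at the universal horizon is not a matter of choice. For every $\Lambda$, a regular collapse turns any initial state obeying (7) into the vacuum (19). This proves, for fermions of any $z\ge2$ in any dimension, the adiabatic picture that Ref. [11] proposed for a two-dimensional scalar. For large $\Lambda$ the emitted modes are thermal at the temperature of the Killing horizon, whatever $z$ and $a_j$ are, and they stay thermal for all later times. The late-time shutoff found in other models [8] does not occur here. For the $z=4$ black holes, (26) and (28) extend the temperatures of [3] to solutions with a universal horizon.

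The fermion is a free test field, and the collapse is prescribed rather than obtained from the field equations. Back reaction and the stability of the universal horizon are not addressed. In the flat case (21) concerns the emitted modes and not those incident from infinity. We have given no rate of convergence in $\Lambda$. At frequencies comparable to $\Lambda$, Eq. (19) fixes the state and reduces the spectrum to a stationary scattering problem. We have not solved that problem, and the geometry near the universal horizon can enter its answer.

\bigskip
\textbf{References.}

[1] P. Horava, Phys. Rev. D79 (2009) 084008.

[2] R.G. Cai, Y. Liu and Y.W. Sun, On the $z=4$ Horava-Lifshitz gravity, arXiv:0904.4104.

[3] D.Y. Chen, H. Yang and X.T. Zu, Hawking radiation of black holes in the $z=4$ Horava-Lifshitz gravity, arXiv:0910.4821.

[4] R. Kerner and R.B. Mann, Class. Quant. Grav. 25 (2008) 095014.

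[5] S.W. Hawking, Commun. Math. Phys. 43 (1975) 199.

[6] W.G. Unruh, Phys. Rev. D51 (1995) 2827; S. Corley, arXiv:hep-th/9710075; W.G. Unruh and R. Sch\"utzhold, Phys. Rev. D71 (2005) 024028; A. Coutant, R. Parentani and S. Finazzi, Phys. Rev. D85 (2012) 024021.

[7] F. Del Porro, S. Liberati and M. Schneider, Hawking radiation with dispersion: reconciling the Bogoliubov and tunneling approaches, arXiv:2604.24861.

[8] C. Barcel\'o, L.J. Garay and G. Jannes, arXiv:0807.4147; E.T. Akhmedov et al., arXiv:2307.12831; F.Y. Cheng, P.M. Ho and W.H. Shao, arXiv:2606.20314.

[9] D. Blas and S. Sibiryakov, Phys. Rev. D84 (2011) 124043; E. Barausse, T. Jacobson and T.P. Sotiriou, Phys. Rev. D83 (2011) 124043.

[10] P. Berglund, J. Bhattacharyya and D. Mattingly, Phys. Rev. Lett. 110 (2013) 071301.

[11] F. Michel and R. Parentani, Black hole radiation in the presence of a universal horizon, arXiv:1505.00332.

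[12] M. Herrero-Valea, S. Liberati and R. Santos-Garcia, Hawking radiation from universal horizons, arXiv:2101.00028.

[13] F. Del Porro, M. Herrero-Valea, S. Liberati and M. Schneider, Hawking radiation in Lorentz violating gravity: a tale of two horizons, arXiv:2310.01472.

[14] K. Fredenhagen and R. Haag, Commun. Math. Phys. 127 (1990) 273; for a recent extension see S.E. Gralla, M. Mizuno and S. Salamat, arXiv:2612.17146.

[15] A. Bachelot, Ann. Henri Poincar\'e 1 (2000) 1043; D. H\"afner, Creation of fermions by rotating charged black-holes, arXiv:math/0612501.

[16] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. 62 (2009) 859.

[17] A. Lasota and J.A. Yorke, Trans. Amer. Math. Soc. 186 (1973) 481.

[18] T. Kato, J. Phys. Soc. Japan 5 (1950) 435; J.E. Avron, R. Seiler and L.G. Yaffe, Commun. Math. Phys. 110 (1987) 33.

[19] T. Kato, J. Math. Soc. Japan 5 (1953) 208.

[20] M. Reed and B. Simon, Methods of Modern Mathematical Physics III, Academic Press (1979), Theorem XI.115.

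[21] D. Capasso and A.P. Polychronakos, General static spherically symmetric solutions in Horava gravity, arXiv:0911.1535.

\end{document}
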